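# Tori of spectral genus zero and their Baker–Akhiezer functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taimanov computed the singular spectral curve and the Baker–Akhiezer function of one surface, the Clifford torus of revolution in $\mathbb R^3$. We determine the Baker–Akhiezer functions of all tori of spectral genus zero in $\mathbb R^3$, and in $\mathbb R^4$ with trivial normal bundle. No assumption is made on the singularities of the curve. Below Willmore energy $4\pi^2$ we list all these tori explicitly. Up to energy $4\pi^2/\sqrt3$ they are all Dupin cyclides, and this bound is sharp. We deduce that Taimanov's conjecture on the spectral genus of Willmore minimizers in a conformal class is false.

## 1. Introduction

Let $T=\mathbb C/\Lambda$, $z=x+iy$, and write $\langle\cdot\rangle$ for the mean over $T$. For smooth $U:T\to\mathbb C$, let $K_U$ be the space of solutions $\psi:\mathbb C\to\mathbb C^2$ of the Dirac equation
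$$\bar\partial\psi_1=\bar U\psi_2,\qquad \partial\psi_2=-U\psi_1 .$$
It is preserved by $\psi\mapsto\psi^*=(-\bar\psi_2,\bar\psi_1)^T$. We identify $\mathbb H=\mathbb R^4$ with the $2\times2$ matrices $[v]=(v,v^*)$, $v\in\mathbb C^2$.

A *Floquet solution* with multiplier $h\in\operatorname{Hom}(\Lambda,\mathbb C^*)$ satisfies $\psi(z+\gamma)=h(\gamma)\psi(z)$. The normalization $\Sigma$ of the set of multipliers is a Riemann surface. We say that $U$ has *spectral genus zero* if $\Sigma$ is a union of punctured spheres.

A *gauge* is a map $\psi\mapsto\operatorname{diag}(g,\bar g)\psi$, where $g=e^{cz+d}$ and $e^{c\gamma}\in\mathbb R$ for all $\gamma\in\Lambda$. It replaces $U$ by $U\bar g/g$ and multiplies all multipliers by $e^{c\gamma}$.

A *torus* means a conformal immersion $f:T\to\mathbb R^4$ with trivial normal bundle. This includes all conformal immersions into $\mathbb R^3$. The Weierstrass representation, recalled in §4, assigns to $f$ a potential $U$, unique up to gauge, with
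$$\mathcal W(f)=\int|H|^2dA=4\int_T|U|^2\,dx\,dy .$$
The spectral genus of $f$ is that of $U$. We scale $z$ so that $\langle|U|^2\rangle=1$. A *Dupin cyclide* is a Möbius image of a product of two circles.

### Previous results

Taimanov [T] proved that the Clifford torus of revolution has a rational spectral curve with two double points, and a Baker–Akhiezer function with three poles. Later work includes the following.

- Grinevich and Taimanov [GT] showed that Möbius maps of $\mathbb R^4$ preserve the multipliers but can change the singular curve.
- Bohle, Pedit and Pinkall [BPP] established the general structure of $\Sigma$. With Leschke [BLPP], they showed that product tori have spectral genus zero and that immersed Darboux transforms have the same $\Sigma$.
- McIntosh [M] and Leschke and Romon [LR] treated Hamiltonian stationary tori. Heller [H] classified the tori in $\mathbb R^3$ with constant $U$.
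- Leschke [Le] constructed bulged tori of revolution of spectral genus zero, as single Darboux transforms of product tori.

Schmidt [S] also studied multiplier curves of low genus and isospectral sets, in connection with the Willmore problem. I claim no novelty for the shape of the multiplier set in genus zero. What is new, to my knowledge, is the explicit classification of the operators and surfaces below, with its consequences.

### Results

Put
$$e_\lambda(z)=e^{\lambda z-\bar z/\lambda},\qquad \varphi_\lambda=e_\lambda\,(1,-1/\lambda)^T\in K_1,\qquad h_\lambda=e_\lambda|_\Lambda,\qquad \nabla=\operatorname{diag}(\partial,\bar\partial).$$
A complex subspace $E$ of dimension $2n$ in $\operatorname{span}\{\partial_\lambda^k\varphi_\lambda: k\ge0,\ |\lambda|=1\}$ is *admissible* if:

- it is invariant under $*$ and under translation by $\Lambda$;
- its Wronskian has no zeros, meaning that $\varphi\mapsto(\varphi,\nabla\varphi,\dots,\nabla^{n-1}\varphi)(z)$ is an isomorphism $E\to\mathbb C^{2n}$ for every $z$.

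It is *reduced* if it contains no $\varphi_\lambda$. Let $P_E=\nabla^n+\sum_{j<n}a_j(z)\nabla^j$ be the unique operator of this form that annihilates $E$, and put $U_E=-(a_{n-1})_{21}$. For $E=0$ put $P_E=1$ and $U_E=1$.

**Theorem 1 (operators).** *The map $E\mapsto U_E$ is a bijection from reduced admissible spaces to gauge classes of potentials of spectral genus zero with $\langle|U|^2\rangle=1$. The multipliers of $U_E$ are the $h_\lambda$, $\lambda\in\mathbb C^*$. Its Baker–Akhiezer function $\psi=P_E\varphi_\lambda$ is the unique function*
$$\psi(z,\lambda)=e_\lambda(z)\Big[\binom{\lambda^n}{(-\lambda)^{-n-1}}+\sum_{j=-n}^{n-1}v_j(z)\lambda^j\Big]\tag{1}$$
*satisfying the gluing conditions $\ell(\psi(z,\cdot))=0$. Here $\ell$ runs over the finite combinations of point evaluations of $\lambda$-derivatives for which $\ell(\varphi_\lambda)\in E$.*

To obtain the normalization of [T], multiply (1) by $\lambda^{n+1}/d(\lambda)$, where $d$ is monic of degree $2n+1$ and $d(0)=(-1)^{n+1}$. The result has $2n+1$ poles.

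For $b=\tan\theta\ge1$, $\theta<\pi/2$, let
$$\Lambda_b=\frac{\pi}{2\sin\theta}\mathbb Z+\frac{i\pi}{2\cos\theta}\mathbb Z .$$

**Theorem 2 (tori).** *The tori of spectral genus zero are exactly the maps $f=[\eta_0]^{-1}[\eta_1]$ obtained from the following data:*

- *admissible spaces $E\subset F$, with $E$ reduced and $\dim F/E=4$, such that $\Lambda$ acts on $F/E$ by a character with values $\pm1$;*
- *a basis $\eta_0,\eta_0^*,\eta_1,\eta_1^*$ of $P_EF$ with $\eta_0$ nowhere zero.*

*The coordinates of such an $f$ are quotients of trigonometric polynomials. After a rotation of $z$, the lattice $\Lambda$ has finite index $N$ in some $\Lambda_b$, and*
$$\mathcal W(f)=N\pi^2(b+1/b).$$

For integers $1\le l<\sqrt{1+b^2}$ define
$$\theta_l=\arccos\frac{l}{\sqrt{1+b^2}},\qquad \mu_l=e^{i\theta_l},\qquad \mu_l'=-\bar\mu_l .$$
Thus $\theta_1=\theta$. Given a set $S$ of integers in $[2,\sqrt{1+b^2})$ and $c\in(\mathbb C^*)^S$, put
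$$\xi_l=\varphi_{\mu_l}-c_l\varphi_{\mu_l'},\qquad E_{S,c}=\operatorname{span}\{\xi_l,\xi_l^*:l\in S\},$$
$$f_{b,S,c}=[P_{E_{S,c}}\varphi_{\mu_1}]^{-1}[P_{E_{S,c}}\varphi_{\mu_1'}].$$

**Theorem 3 (explicit list and rigidity).**

1. *For all $b,S,c$, the space $E_{S,c}$ is admissible and $f_{b,S,c}$ is a torus on $\mathbb C/\Lambda_b$. It has spectral genus zero and energy $\pi^2(b+1/b)$.*
2. *It lies in a 3-sphere or hyperplane if and only if all $|c_l|=1$, and then it lies in the unit sphere $S^3$. It is a Dupin cyclide if and only if $S=\emptyset$.*
3. *Every torus of spectral genus zero with $\mathcal W<4\pi^2$ is Möbius equivalent to some $f_{b,S,c}$.*
4. *Every torus of spectral genus zero with $\mathcal W\le4\pi^2/\sqrt3$ is a Dupin cyclide. At every larger energy this fails, even in $\mathbb R^3$.*

Define the singular spectral curve $\Gamma$ to be $\mathbb{CP}^1$ with $\mathbb C^*$ replaced by the spectrum of the ring of those Laurent polynomials whose multiplication preserves the gluing conditions (compare [KLSS]).

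**Theorem 4 (singular curves in $\mathbb R^3$).** *A torus in $\mathbb R^3$ of spectral genus zero with $\mathcal W<4\pi^2$ is similar to the stereographic image of some $f_{b,S,c}\subset S^3$ from a point $p\in S^3$. Write $p^{-1}=[(s,t)^T]$. Up to a constant gauge, its Baker–Akhiezer function is (1) with $n=|S|+1$, and the gluing conditions are*
$$\psi(\mu_l)=c_l\psi(\mu_l')\quad(l\in S),\qquad \psi(\mu_1)=s\,\psi(\mu_1')+t\mu_1'\,\psi(-\mu_1'),$$
*together with their images under $*$.*

- *If $st=0$, then $\Gamma$ has $2|S|+2$ double points and arithmetic genus $2|S|+2$.*
- *If $st\ne0$, then $\Gamma$ has $2|S|$ double points, one quadruple point, and arithmetic genus $2|S|+3$.*

The main theorem of [T] is the case $b=1$, $S=\emptyset$, $(s,t)=(e^{3\pi i/4},0)$; see §6. A generic Möbius image of the Clifford torus in $\mathbb R^3$ has a quadruple point instead of two double points.

In [T] it is conjectured that, in each conformal class, $\mathcal W$ attains its minimum on tori of minimal spectral genus.

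**Corollary 5.** *This conjecture fails in every rectangular class with side ratio greater than $\sqrt3$.*

For $N\ge2$, the nonvanishing of the Wronskians in Theorem 2 remains a condition on the data, and I do not parametrize the data that give tori in a 3-sphere.

The method adapts Crum's Wronskian transformation [C] and the description of Baker–Akhiezer functions on rational curves by linear conditions [DKMM].

### Analytic input

We use two results of [BPP, §2, Theorem 4.1 and §5].

**(F1)** The multipliers form an analytic curve. Its normalization $\Sigma$ carries a holomorphic line bundle $\mathcal L$ of Floquet solutions. Off a discrete set, the fibre of $\mathcal L$ is the whole space of Floquet solutions with the given multiplier. The map $*$ covers an antiholomorphic involution $\rho$ of $\Sigma$.

**(F2)** If $\Sigma$ has finite genus, it is compactified by two points $\infty_\pm$. They are exchanged by $\rho$, and each component contains at least one of them. Near $\infty_+$ there is a local parameter $1/k$ such that $\mathcal L$ is spanned by $e^{kz+\beta(k)\bar z}v(z,k)$. Here $\beta$ and $k\mapsto v(\cdot,k)\in C^0(T,\mathbb C^2)$ are holomorphic at $\infty$, with $\beta(\infty)=0$ and $v(\cdot,\infty)=(1,0)^T$.

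## 2. Two lemmas

Write $\rho\lambda=-1/\bar\lambda$. Then $\varphi_{\rho\lambda}^*=-\lambda\varphi_\lambda$. In particular $\varphi_\lambda^*=\lambda\varphi_{-\lambda}$ when $|\lambda|=1$. Let
$$\Lambda'=\{\kappa:\operatorname{Im}(\kappa\gamma)\in\pi\mathbb Z\text{ for all }\gamma\in\Lambda\}.$$

The *fibre* of a multiplier $h$ is the set $\{\lambda:h_\lambda=h\}$. We have $|e_\lambda(\gamma)|=\exp\operatorname{Re}((\lambda-1/\bar\lambda)\gamma)$. Hence the fibre through a point $\lambda$ with $|\lambda|\neq1$ lies in $\{\lambda,\rho\lambda\}$, and it has two points only if $\lambda+1/\bar\lambda\in\Lambda'$. On the unit circle, $h_\lambda=h_{\lambda'}$ if and only if $\lambda-\lambda'\in\Lambda'$. So $\lambda\mapsto h_\lambda$ is proper, has finite fibres, and is generically injective.

For a finite-dimensional $\Lambda$-invariant space $E\subset K_1$, let $E=\bigoplus E_h$ be its decomposition into generalized eigenspaces of the translations.

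**Lemma 6.** *Let $\lambda_1,\dots,\lambda_m$ be the fibre of $h$.*

(a) *Each element of $E_h$ is $\ell(\varphi_\lambda)$ for a unique finite combination $\ell$ of evaluations of derivatives at the $\lambda_i$.*

(b) *Let $A$ and $C$ multiply $\ell$, near each $\lambda_i$, by $\lambda-\lambda_i$ and by $1/(\lambda\lambda_i)$ respectively. Then $A$ and $CA$ preserve $E_h$. If $F\supset E$ is also finite-dimensional and invariant, and $\Lambda$ acts on $F_h/E_h$ by scalars, then*
$$AF_h+CAF_h\subset E_h,\qquad \dim F_h/E_h\le\dim F_h/AF_h\le m.$$

(c) *If $E$ is $*$-invariant and contains no $\varphi_\lambda$, then no nonzero element of $E_h$ is supported in a set $\{\lambda,\rho\lambda\}$.*

*Proof.* (a) The map $\varphi\mapsto\varphi_1$ identifies $K_1$ with $\ker(\partial\bar\partial+1)$. A generalized Floquet function is an exponential times a polynomial in $z,\bar z$ with periodic coefficients. Expand these coefficients in Fourier series. Since the equation has constant coefficients, each resulting term $q(z,\bar z)e^{az+a'\bar z}$ solves it.

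If $q\ne0$, its top degree forces $(a,a')=(\lambda,-1/\lambda)$, with $\lambda$ in the fibre. Then $(\lambda\bar\partial-\lambda^{-1}\partial+\partial\bar\partial)q=0$. So the top homogeneous part of $q$ is a multiple of $(z+\bar z/\lambda^2)^k$, which is the top part of $e_\lambda^{-1}\partial_\lambda^ke_\lambda$. Induction on $k$ gives existence and uniqueness.

(b) Translation by $\gamma$ multiplies $\ell$ by $e_\lambda(\gamma)$. The logarithm of its unipotent part is therefore $\gamma A+\bar\gamma CA$. Applying this to two generators of $\Lambda$ gives the inclusions. The dimension bound holds because $\ker A=\operatorname{span}\{\varphi_{\lambda_i}\}$.

(c) Applying a suitable power of $A$ to such an element gives a nonzero $\xi\in E\cap\operatorname{span}(\varphi_\lambda,\varphi_{\rho\lambda})$. Then $\xi$ and $\xi^*$ span this plane, so $\varphi_\lambda\in E$, a contradiction. ∎

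In particular, the constant potential $1$ has $\Sigma=\mathbb C^*$.

Next let $P=\nabla^n+\sum_{j<n}a_j\nabla^j$, $n\geq1$, have smooth $\mathbb H$-valued coefficients, and put $U_P=-(a_{n-1})_{21}$. Write $dZ=\operatorname{diag}(dz,d\bar z)$ and $d\bar Z=\operatorname{diag}(d\bar z,dz)$. For $\varphi\in K_1$,
$$d\varphi=dZ\,\nabla\varphi+\begin{pmatrix}0&d\bar z\\-dz&0\end{pmatrix}\varphi,\qquad d\nabla^j\varphi=dZ\,\nabla^{j+1}\varphi-d\bar Z\,\nabla^{j-1}\varphi\quad(j\ge1).\tag{2}$$
Set $X=(\varphi,\dots,\nabla^{n-1}\varphi)$ and $\psi=P\varphi$. Eliminating $\nabla^n\varphi$ turns (2) into
$$dX=\Omega X+\iota(\psi),\qquad \iota(\psi)=(0,\dots,0,dZ\,\psi),\tag{3}$$
where the matrix of 1-forms $\Omega$ depends only on $P$. Conversely, comparing the $dz$ and $d\bar z$ parts shows that any solution $X$ of (3) is the jet of some $\varphi\in K_1$ with $P\varphi=\psi$.

In $\Omega\wedge\iota(\psi)$ only the term $-dZ\,a_{n-1}\wedge dZ\,\psi$ survives. So for every smooth $\psi$,
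$$d\iota(\psi)-\Omega\wedge\iota(\psi)=\big(0,\dots,0,\ \bar U_P\psi_2-\bar\partial\psi_1,\ \partial\psi_2+U_P\psi_1\big)\,dz\wedge d\bar z.\tag{4}$$

**Lemma 7.** *If $E$ is admissible, then $P_E$ has periodic $\mathbb H$-valued coefficients and maps $K_1$ onto $K_{U_E}$ with kernel $E$. The two potentials have the same multipliers.*

*For $n=1$ the same holds with $K_1$ replaced by any $K_Q$, and with $E$ spanned by $\eta,\eta^*$ for a nowhere vanishing Floquet solution $\eta$.*

*Proof.* By uniqueness, $P_E$ commutes with $*$ and with $\Lambda$. The Wronskian matrix $W$ satisfies $dW=\Omega W$, so (3) reads
$$d(W^{-1}X)=W^{-1}\iota(\psi).$$
By (4), the right side is closed exactly when $\psi\in K_{U_E}$. This gives the image and the kernel.

If $E_h=0$, decomposition into generalized eigenspaces shows that $P_E$ is a bijection on Floquet solutions with multiplier $h$. So the two multiplier curves agree off a finite set, and hence coincide.

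For $K_Q$, the off-diagonal entries in the first equation of (2) become $\bar Q\,d\bar z$ and $-Q\,dz$. This does not affect (4). ∎

By (2), $\nabla P_E$ acts on $K_1$ as $\nabla^{n+1}$ plus lower powers of $\nabla$ with matrix coefficients. Hence, for $E\subset F$ with $\dim F/E\in\{2,4\}$, the Wronskian determinants in compatible bases satisfy
$$\operatorname{Wr}(F)=\operatorname{Wr}(E)\operatorname{Wr}(P_EF).\tag{5}$$

## 3. Proof of Theorem 1

**Step 1: the multipliers.** Let $U$ have spectral genus zero, with $r^2=\langle|U|^2\rangle>0$. For $v$ as in (F2), the Dirac equation reads
$$(\partial+k)v_2=-Uv_1,\qquad(\bar\partial+\beta)v_1=\bar Uv_2 .$$
Compare Taylor coefficients in $1/k$, as distributions on $T$. The first equation gives $v_2=-U/k+O(k^{-2})$. The mean of the second then gives $\beta=-r^2/k+O(k^{-2})$.

Define 1-forms $\vartheta_\pm$ on $\Sigma$ by $d\log h(\gamma)=\gamma\vartheta_++\bar\gamma\vartheta_-$. Then $\vartheta_-=\overline{\rho^*\vartheta_+}$, and near $\infty_+$ we have $\vartheta_+=dk$ and $\vartheta_-=d\beta$. So $\vartheta_\pm$ has a double pole at $\infty_\pm$ and no other pole.

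Since $d\beta\neq0$ and a sphere carries no nonzero holomorphic 1-form, both points lie on the same component. Thus $\Sigma=\mathbb C^*$. There is a unique coordinate $\lambda$ with $\vartheta_+=d\lambda$ and $\lambda(\infty_-)=0$. In it $\vartheta_-=d(-r^2/\lambda)$ and $\rho\lambda=-r^2/\bar\lambda$. Writing $k=\lambda+c$, we obtain
$$h(\gamma)=e^{c\gamma}\exp(\lambda\gamma-r^2\bar\gamma/\lambda).$$
The relation $h\circ\rho=\bar h$ shows that $e^{c\gamma}$ is real.

Both $r$ and $c$ are determined by the multiplier set. By Lemma 7, every $U_E$ therefore has spectral genus zero, $r=1$ and $c=0$.

For the converse assume $r=1$. After the gauge $g=e^{-cz}$ we may also assume $c=0$.

**Step 2: the Baker–Akhiezer function.** By (F1) and (F2), $e_\lambda^{-1}\mathcal L$ extends to a holomorphic line subbundle of $\mathbb{CP}^1\times C^0(T,\mathbb C^2)$. Its fibres at $\infty$ and $0$ are spanned by $(1,0)^T$ and $(0,1)^T$. The section whose first component has mean $1$ is meromorphic, hence rational.

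Clearing its poles in $\mathbb C$ gives a polynomial section $w(\lambda)=\sum_{j=0}^{m}w_j\lambda^j$ with
$$w(\lambda)\not\equiv0\ \text{ for all }\lambda\in\mathbb C,\qquad w_m=(1,0)^T,\qquad w_0=(0,\epsilon)^T,\quad\epsilon\in\mathbb C^* .$$
The $w_j$ are smooth because $w(\lambda)$ is smooth for each $\lambda\in\mathbb C^*$.

The polynomial $\lambda^mw(\rho\lambda)^*$ is another section without zeros on $\mathbb C$. Comparing leading coefficients, it equals $-\bar\epsilon\,w(\lambda)$. The constant terms then give $(-1)^m=-|\epsilon|^2$. Hence $m=2n+1$ and $|\epsilon|=1$.

A constant gauge and a rescaling of $w$ make $\epsilon=(-1)^{n+1}$. Now $\psi=\lambda^{-n-1}e_\lambda w$ has the form (1) and satisfies $\psi(\rho\lambda)^*=-\lambda\psi(\lambda)$.

We have $\nabla^j\varphi_\lambda=e_\lambda(\lambda^j,(-\lambda)^{-j-1})^T$. The components of these vectors, for $0\le j\le n$, form a basis of $e_\lambda\operatorname{span}(\lambda^{-n-1},\dots,\lambda^n)$. So $\psi=P\varphi_\lambda$ for a unique monic $P$ of order $n$ with smooth periodic matrix coefficients.

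Since $\psi$ and $\varphi_\lambda$ satisfy the same relation under $*$, uniqueness shows that the coefficients commute with $*$. They therefore lie in $\mathbb H$. If $n=0$, then $U=1$. Assume $n\geq 1$.

**Step 3: the space $E$.** Differentiating (3) for $\varphi=\varphi_\lambda$, and using (4) and $\psi\in K_U$, gives
$$0=(d\Omega-\Omega\wedge\Omega)X+\big(0,\dots,0,(\bar U_P-\bar U)\psi_2,(U_P-U)\psi_1\big)\,dz\wedge d\bar z .$$
At each $z$, the $2n+2$ components of $X$ and $\psi$ are linearly independent functions of $\lambda$. Hence $U=U_P$ and $d\Omega=\Omega\wedge\Omega$.

By the Frobenius theorem, $E=K_1\cap\ker P$ has dimension $2n$ and nowhere vanishing Wronskian. It is invariant under $\Lambda$ and $*$. It contains no $\varphi_\lambda$, because $\psi(\cdot,\lambda)\not\equiv0$. By Lemma 6(a),(c) and the description of the fibres, it is supported on the unit circle. So $E$ is reduced and admissible, and $U=U_E$.

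**Step 4: uniqueness.** Suppose $E,E'$ are reduced and a gauge $g$ takes $U_E$ to $U_{E'}$. Both potentials have $c=0$, so $g$ is constant.

The sections $\operatorname{diag}(g,\bar g)P_E\varphi_\lambda$ and $P_{E'}\varphi_\lambda$ of $\mathcal L$ have no zeros on $\mathbb C^*$. Their ratio is rational, so it is a constant times $\lambda^j$. The orders at $0$ and $\infty$ in (1) force $j=0$. Thus the two functions satisfy the same linear conditions, and $E=E'$.

Finally, the gluing conditions form a linear system for the $v_j(z)$ in (1). Its determinant is the Wronskian, up to sign, so it has a unique solution. ∎

## 4. Proof of Theorem 2

### The Weierstrass representation

We recall the quaternionic form of the representation [PP, BLPP].

Let $f$ be a torus. Complete $f_x/|f_x|,f_y/|f_y|$ to a periodic oriented orthonormal frame and lift it to the double cover $S^3\times S^3$ of $SO(4)$. This gives
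$$df=\Phi_0^{-1}dZ\,\Psi ,$$
where $\Phi_0,\Psi:\mathbb C\to\mathbb H\setminus0$ have a common multiplier with values $\pm1$.

We may multiply both on the left by $\operatorname{diag}(e^u,e^{\bar u})$. This adds $du$ to the entry $\omega_{11}$ of $\omega=d\Phi_0\,\Phi_0^{-1}$. Taking $u$ to be a periodic function plus a real-valued linear function, we remove the $d\bar z$ part of $\omega_{11}$. The common multiplier $\chi$ remains real, and
$$\omega=\begin{pmatrix}\alpha\,dz&-\bar U\,dz+\bar Q\,d\bar z\\ U\,d\bar z-Q\,dz&\bar\alpha\,d\bar z\end{pmatrix}$$
with periodic $\alpha,U,Q$. The remaining freedom is a gauge.

The columns of $\Phi_0$ and of $\Phi_1=\Phi_0f$ lie in $K_Q$. Moreover $\Psi=L\Phi_1$, where $L=\nabla-(\nabla\Phi_0)\Phi_0^{-1}$. By Lemma 7, the columns of $\Psi$ lie in $K_U$, and $U$ and $Q$ have the same multipliers.

Differentiating $df=\Phi_0^{-1}dZ\,\Psi$ gives $|\partial\bar\partial f|=|U||f_x|$, so $\mathcal W=4\int|U|^2$. Integrating the upper left entry of $d\omega=\omega\wedge\omega$ gives $\int|Q|^2=\int|U|^2$.

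For tori in $\mathbb R^3$, the formulas of [T] say that $df=\Phi_0^{-1}dZ\,\Psi$ with
$$f=[(ix^3,x^1-ix^2)^T],\qquad \Psi=[\psi],\qquad \Phi_0^{-1}=[(i\bar\psi_2,i\psi_1)^T].$$
Applying $\bar\partial$ to the first column of $\Phi_0^{-1}$ shows that $\omega$ has the form above, with $U$ the real potential of [T].

Conversely, let $\Phi_0,\Phi_1$ be $\mathbb H$-valued with columns in $K_Q$ and with a common real multiplier, and let $\Phi_0$ be nowhere zero. Then $f=\Phi_0^{-1}\Phi_1$ is periodic and $df=\Phi_0^{-1}dZ\,L\Phi_1$. So $f$ is a conformal immersion exactly when
$$\begin{pmatrix}\Phi_0&\Phi_1\\ \nabla\Phi_0&\nabla\Phi_1\end{pmatrix}\ \text{ is everywhere invertible.}\tag{6}$$
In that case $\Phi_0^{-1}[(0,1)^T]L\Phi_1$ is a periodic normal field without zeros, so the normal bundle is trivial.

Orientation-preserving Möbius maps act by right multiplication of $(\Phi_0,\Phi_1)$ by $GL_2(\mathbb H)$. They preserve $Q$.

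### Classification

Let $f$ have spectral genus zero. By Theorem 1 we may assume $Q=U_E$ with $E$ reduced. Let $F\subset K_1$ be the preimage under $P_E$ of the span of the four columns of $\Phi_0,\Phi_1$. Then $\dim F/E=4$, and $\Lambda$ acts on $F/E$ by $\chi$.

By Lemma 6(b), the fibre of $\chi$ has at least four points. It therefore lies on the unit circle, and the real character $\chi$ takes the values $\pm1$. By (5) and (6), $F$ is admissible.

Conversely, the data of Theorem 2 give a torus of spectral genus zero, by Lemma 7, (5) and (6).

### The lattice and the energy

Since $\chi$ is real, its fibre contains four distinct points $\pm\lambda_1,\pm\lambda_2$. They form a rectangle. Rotating $z$ rotates $\lambda$, so we may assume that they are $\pm e^{\pm i\theta}$ with $\pi/4\le\theta<\pi/2$. Then
$$\kappa_1=2i\sin\theta,\qquad\kappa_2=2\cos\theta$$
belong to $\Lambda'$. This means $\Lambda\subset\Lambda_b$ with $b=\tan\theta$. If the index is $N$, then
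$$\mathcal W=4\operatorname{Area}(T)=N\pi^2(b+1/b).$$

### Rationality

By Cramer's rule, each coordinate $f^a$ of $f$ satisfies $q f^a=\tilde q$, where $q\ne0$ and $\tilde q$ are exponential polynomials with imaginary exponents. Write $q$ and $\tilde q$ as combinations of the functions $z^j\bar z^ke^{2i\operatorname{Im}(\kappa z)}$, with $\kappa$ in a set of representatives modulo $\Lambda'$. The coefficients are trigonometric polynomials on $T$.

These functions are linearly independent over the periodic functions, as one sees by restricting to cosets of $\Lambda$. Comparing one nonzero coefficient of $q$ with the corresponding coefficient of $\tilde q$ expresses $f^a$ as a quotient of trigonometric polynomials. ∎

## 5. Proof of Theorem 3

### Part 1

The space $E=E_{S,c}$ is $\Lambda_b$-invariant because $\mu_l-\mu_l'=l\kappa_2$. It is $*$-invariant and contains no $\varphi_\lambda$. Put $n=|S|$ and $k_l=2\sin\theta_l$. The $k_l$ are distinct and positive.

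By (2), $\nabla^j$ acts on $K_1$ as a monic polynomial of degree $j$ in $\partial_x$ with constant quaternionic coefficients. So Wronskians can be computed with $\partial_x$ in place of $\nabla$. The functions $\xi_l,\xi_l^*$ vanish nowhere and are eigenfunctions of $\partial_x$ with eigenvalues $\pm ik_l$. The Wronskian matrix is thus a quaternionic Vandermonde matrix, up to scaling its columns (compare [La]).

Suppose it is singular at $z$. Then some nonzero polynomial $q(\tau)$ of degree less than $n$, with coefficients in $\mathbb H$, satisfies
$$q(ik_l)\xi_l(z)=q(-ik_l)\xi_l^*(z)=0\qquad(l\in S).$$
The scalar polynomial $\det q(\tau)$ is nonzero, because the leading coefficient of $q$ is invertible. It has degree at most $2n-2$ and $2n$ distinct roots, which is impossible. So $E$ is admissible.

Write $P_E=q_E(\partial_x)$ on $K_1$. The same reasoning gives $\det q_E(\tau)=\prod_{l\in S}(\tau^2+k_l^2)$. Hence
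$$M=(P_E\varphi_{\mu_1},P_E\varphi_{\mu_1'})=q_E(ik_1)\,(\varphi_{\mu_1},\varphi_{\mu_1'})$$
is an everywhere invertible complex $2\times 2$ matrix.

After row operations and a permutation of columns, the matrix in (6) becomes
$$\begin{pmatrix}M&M^*\\ ik_1M&-ik_1M^*\end{pmatrix},$$
where $*$ is applied to each column. This matrix is invertible, which proves part 1.

Since $E$ is invariant under all translations in $x$, the potential $Q=U_E$ and the matrix $e^{-ik_1x}M$ depend only on $y$.

### Part 2

Let $\sigma=\operatorname{diag}(1,-1)$ and $(R\varphi)(z)=\sigma\,\overline{\varphi(-\bar z)}$. Then $R\varphi_\lambda=\varphi_{-\bar\lambda}$, and $R$ anticommutes with $\nabla$ and with $*$. Consequently
$$RE_{S,c}=E_{S,1/\bar c},\qquad P_{RE}=(-1)^nRP_ER,\qquad U_{RE}=\bar Q .$$
If all $|c_l|=1$, then $R$ exchanges the columns of $M$ up to sign. They therefore have equal norms, and $|f_{b,S,c}|=1$.

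Conversely, suppose $f_{b,S,c}$ lies in a 3-sphere or hyperplane. This means that $\Phi G\Phi^\dagger=0$ for $\Phi=(\Phi_0,\Phi_1)$ and some quaternionic Hermitian $2\times2$ matrix $G\neq0$. Here $\dagger$ denotes the conjugate transpose. Such $G$ form a real line, since a torus cannot be immersed in a 2-sphere or a plane.

Translation in $x$ acts on this line through conjugation of $G$ by unit complex numbers. A circle acts trivially on a real line, so $G$ has complex entries. The equation then says that the nonzero Hermitian matrix $Y=MGM^\dagger$ has trace zero.

The Dirac equation gives $M_y=(-k_1\sigma+B)M$ with $B=-2i\begin{pmatrix}0&\bar Q\\Q&0\end{pmatrix}$. Hence
$$Y_y=-k_1(\sigma Y+Y\sigma)+BY-YB .$$
Taking traces gives $\operatorname{tr}(\sigma Y)=0$, so $Y$ is off-diagonal and $\sigma Y+Y\sigma=0$. Now $Y_y$ is off-diagonal while $BY-YB$ is diagonal, so both vanish.

Thus $Q$ is everywhere a real multiple of the constant $Y_{21}\ne0$. So $\bar Q$ is gauge equivalent to $Q$. Theorem 1 gives $RE=E$, that is, all $|c_l|=1$.

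For $S=\emptyset$, the first column of $f_{b,S,c}$ is
$$\big(-ie^{i\theta}\sin\theta\;e^{-4iy\cos\theta},\ \cos\theta\;e^{4ix\sin\theta}\big)^T .$$
This is a product of circles, and it has $Q=1$.

Any torus whose image is a Dupin cyclide is a Möbius image of a covering of such a product. Using the reflection symmetries of the product, we may take the covering to be holomorphic and the Möbius map to preserve orientation. So its $Q$ is gauge equivalent to a constant, and Theorem 1 gives $E=0$.

### Part 3

If $\mathcal W<4\pi^2$, then $N=1$ in Theorem 2. So $\Lambda=\Lambda_b$ and $\Lambda'=\mathbb Z\kappa_1+\mathbb Z\kappa_2$.

A chord $j\kappa_1+l\kappa_2$ of the unit circle satisfies $j^2b^2+l^2\le b^2+1$. Hence either $j=0$, or $|j|=1$ and $|l|\le1$. The fibres on the unit circle with more than one point are therefore:

- $\{\pm\mu_1,\pm\mu_1'\}$, which is the fibre of $\chi$;
- $\{\mu_l,\mu_l'\}$ and $\{-\mu_l,-\mu_l'\}$, for $2\le l<\sqrt{1+b^2}$;
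- $\{\pm1\}$, if $\sqrt{1+b^2}$ is an integer.

Let $E\subset F$ be the data of $f$. By Lemma 6(c), one-point fibres and $\{\pm1\}$ contribute nothing to $E$.

*The fibre of $\chi$.* Since $\dim F_\chi/E_\chi=4$, Lemma 6(b) gives $AF_\chi=E_\chi$. Hence $CE_\chi=CAF_\chi\subset E_\chi$. The generalized eigenvalues of $C$ are $\mu_1^{-2}$ at $\pm\mu_1$ and $(\mu_1')^{-2}$ at $\pm\mu_1'$, and they are different.

So $E_\chi$ is the sum of a part supported on $\{\pm\mu_1\}$ and a part supported on $\{\pm\mu_1'\}$. Both vanish by Lemma 6(c). Therefore
$$E_\chi=0,\qquad F=E\oplus\operatorname{span}(\varphi_{\pm\mu_1},\varphi_{\pm\mu_1'}).$$

*A fibre $\{\mu,\mu'\}$ of the second kind.* Here $\mu^2\ne\mu'^2$. Suppose an element of $E_h$ involves derivatives of maximal order $k\ge1$, attained at $\mu$, say.

The operator $A^{k-1}(CA-\mu'^{-2}A)$ preserves $E_h$. It multiplies by a function vanishing to order exactly $k$ at $\mu$ and to higher order at $\mu'$. It therefore sends the element to a nonzero multiple of $\varphi_\mu$, which is impossible.

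So $E_h\subset\operatorname{span}(\varphi_\mu,\varphi_{\mu'})$. As $E$ is reduced, $E_h$ is either zero or spanned by $\varphi_\mu-c\varphi_{\mu'}$ with $c\neq0$.

Invariance under $*$ now gives $E=E_{S,c}$. A change of quaternionic basis of $P_EF$ takes $f$ to $f_{b,S,c}$.

### Part 4

If $\mathcal W\le4\pi^2/\sqrt3$, then part 3 applies with $b\le\sqrt3$, and so $S=\emptyset$. For $b>\sqrt3$, take $S=\{2\}$ and $c_2=1$, and project stereographically. Examples with this threshold were first constructed in [Le]. ∎

## 6. Proof of Theorem 4

By Theorem 3, the torus is the image of some $f_{b,S,c}\subset S^3$ under a Möbius map. The 3-sphere containing a torus is unique, so this map takes $S^3$ to $\mathbb R^3\cup\{\infty\}$. Let $p\in S^3$ be the point sent to $\infty$, and put $E=E_{S,c}$.

Up to a constant right factor, the new $\Phi_0$ is
$$[P_E\varphi_{\mu_1}]\,(1-f_{b,S,c}\,p^{-1})=[P_E\xi_1],\qquad \xi_1=\varphi_{\mu_1}-s\varphi_{\mu_1'}-t\varphi_{\mu_1'}^* .$$
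By (5), $E_1=E\oplus\operatorname{span}(\xi_1,\xi_1^*)$ is admissible. On $K_1$ we have $LP_E=P_{E_1}$, since both are monic of the same order and annihilate $E_1$.

So the Weierstrass potential is $U_{E_1}$ up to gauge. This gauge is constant, because $\chi$ takes the values $\pm1$ both before and after it.

The span of $\xi_1,\xi_1^*$ is the graph of an isomorphism
$$\operatorname{span}(\varphi_{\mu_1},\varphi_{\mu_1}^*)\to\operatorname{span}(\varphi_{\mu_1'},\varphi_{\mu_1'}^*)$$
with matrix $-p^{-1}$. Hence $E_1$ is reduced, and Theorem 1 gives the stated gluing conditions.

Multiplication by a Laurent polynomial $g$ preserves these conditions exactly when $g(\pm\mu_l)=g(\pm\mu_l')$ for $l\in S$ and
$$\begin{pmatrix}g(\mu_1')&0\\0&g(-\mu_1')\end{pmatrix}\begin{pmatrix}s&-\bar t\\t&\bar s\end{pmatrix}=\begin{pmatrix}s&-\bar t\\t&\bar s\end{pmatrix}\begin{pmatrix}g(\mu_1)&0\\0&g(-\mu_1)\end{pmatrix}.$$
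If $st=0$, this identifies two pairs of points. If $st\ne0$, it identifies all four. The arithmetic genus is the number of independent conditions on $g$, which is $2|S|+2$ or $2|S|+3$ respectively. ∎

**Dupin cyclides.** For $S=\emptyset$ we obtain the Baker–Akhiezer function of every Dupin cyclide in $\mathbb R^3$:
$$\psi=\nabla\varphi_\lambda-(\nabla[\xi_1])[\xi_1]^{-1}\varphi_\lambda .$$
This holds for all $b$, since the energy bound was used only to identify the surface.

**Taimanov's theorem.** Take $b=1$, so that $\mu_1=e^{\pi i/4}$ and $\mu_1'=e^{3\pi i/4}$, and take $(s,t)=(e^{3\pi i/4},0)$. The gluing conditions are
$$\psi(\mu_1)=e^{3\pi i/4}\psi(\mu_1'),\qquad \psi(-\mu_1)=e^{-\pi i/4}\psi(-\mu_1'),$$
and the potential is
$$U_{E_1}=\frac{\sin(\sqrt8\,y)}{\sqrt2-\sin(\sqrt8\,y)} .$$

Let $d(\lambda)=(\lambda-1)(\lambda^2+(1-i)\lambda+1)$. The values of $d/\lambda^2$ at $\mu_1,\mu_1',-\mu_1,-\mu_1'$ are $2\mu_1,-2i,-2\mu_1,-2i$. So $\sigma\lambda^2\psi/d$ takes equal values at glued points, and its potential is $-U_{E_1}$. In the variables $\sqrt8\,z$ and $\lambda/\sqrt8$, these are exactly the double points, the three poles and the potential of [T, Theorem 1].

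## 7. Proof of Corollary 5

Fix a rectangular class with side ratio $a>\sqrt3$. It contains a Dupin cyclide in $\mathbb R^3$, so its minimal spectral genus is zero.

Let $f$ be any torus of spectral genus zero in this class. The lattice $\Lambda'$ is rectangular, with sides $\delta$ and $a\delta$ say, and $\operatorname{Area}(T)=\pi^2/(a\delta^2)$. The independent vectors $\kappa_1,\kappa_2\in\Lambda'$ of §4 satisfy
$$4=|\kappa_1|^2+|\kappa_2|^2\ge\delta^2(1+a^2).$$
Hence $\mathcal W(f)=4\operatorname{Area}(T)\ge\pi^2(a+1/a)$.

It remains to find a torus of smaller energy in the same class. This is the known instability of the product torus [KL], and we include the computation.

A closed curve of length $2\pi a$ and curvature $\kappa$ in the hyperbolic half-plane generates a torus of revolution in this class, with $\mathcal W=\frac\pi2\int\kappa^2ds$ [LS]. The circle of this length has $\kappa_0^2=1+a^{-2}$ and gives $\mathcal W=\pi^2(a+1/a)$.

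Under a normal variation $u$, the length element changes at the rate $-\kappa u\,ds$ and the curvature at the rate $u''+(\kappa^2-1)u$. So the functional $\int(\kappa^2+\kappa_0^2-2)\,ds$ has gradient $2\kappa''+\kappa^3-\kappa_0^2\kappa$, which vanishes at the circle. Its second variation there is
$$2\int u\,(\partial_s^2+\kappa_0^2)(\partial_s^2+\kappa_0^2-1)u\;ds .$$
For $u=\cos(2s/a)$ this equals $-6a^{-4}(a^2-3)\int u^2ds$, which is negative.

Since $\int u\,ds=0$, a constant normal correction of second order keeps the length equal to $2\pi a$. The resulting tori in $\mathbb R^3$ lie in the given class and have $\mathcal W<\pi^2(a+1/a)$. Thus no torus of minimal spectral genus minimizes $\mathcal W$ in this class. ∎
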